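\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{propn}{Proposition}[section]
\newtheorem{thm}[propn]{Theorem}
\newtheorem{lemma}[propn]{Lemma}
\newtheorem{cor}[propn]{Corollary}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{remark}
\newtheorem*{rems}{Remarks}

\newcommand{\G}{\mathbb{G}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\Al}{\mathsf{A}}
\newcommand{\Yl}{\mathsf{Y}}
\newcommand{\Hil}{\mathsf{H}}
\newcommand{\hil}{\mathsf{h}}
\newcommand{\kil}{\mathsf{k}}
\newcommand{\Cpt}{\mathcal{K}}
\newcommand{\Test}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\counit}{\epsilon}
\newcommand{\conv}{\star}
\newcommand{\ot}{\otimes}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Dom}{Dom}
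\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}

\begin{document}

\title[Hunt's theorem on quantum groups]{Hunt's theorem and limits of random walks\\ on regular locally compact quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A canonical *-algebra of test functions is constructed on every regular, second countable, locally compact quantum group. Quantum L\'evy processes are shown to correspond bijectively to the tight, hermitian, conditionally positive functionals on this algebra. A sequence of random walks converges to such a process if and only if its rescaled step distributions converge on test functions to a tight functional. Neither symmetry nor boundedness of the generator is assumed. The main tool is a quantum counterpart of the lemmas of Gleason and Yamabe from the solution of Hilbert's fifth problem.
\end{abstract}

\maketitle

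\section*{Introduction}

In \cite{LSwalk} Lindsay and Skalski, extending \cite{FrS}, approximated Markov-regular quantum L\'evy processes on locally compact quantum groups by quantum random walks. Markov-regularity means that the generating functional is bounded. The process is then of compound Poisson type (\cite{QSCC3}), so that even Brownian motion on a Lie group is excluded. Without this hypothesis two basic questions arise. Which functionals generate L\'evy processes? Which random walks converge to a given process? Here we answer both for quantum groups which are regular in the sense of Baaj and Skandalis (\cite{BaS}). A functional $\gamma$ on a *-subalgebra of $C_0^u(\G)$ is called \emph{conditionally positive} if $\gamma(a)\ge0$ whenever $a\ge\counit(a)1$, where $\counit$ is the counit.

\begin{mainthm}
Let $\G$ be a regular, second countable, locally compact quantum group. There is a dense *-subalgebra $\Test$ of $C_0^u(\G)$, containing an approximate identity $(u_k)$, with the following properties.
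\begin{enumerate}
\item[(a)] The generating functional of every weak*-continuous convolution semigroup of states is defined on $\Test$. Restricting it to $\Test$ gives a bijection from these semigroups onto the hermitian, conditionally positive functionals $\gamma$ on $\Test$ such that $\gamma(u_k)\to0$.
\item[(b)] Let $\nu_n$ be states and let $h_n\to0^+$. The convolution powers $\nu_n^{\conv[t/h_n]}$ converge, for all $t\ge0$, to such a semigroup if and only if $h_n^{-1}(\nu_n-\counit)$ converges pointwise on $\Test$ to a functional $\gamma$ such that $\gamma(u_k)\to0$. In that case $\gamma$ generates the limit.
\end{enumerate}
\end{mainthm}

It follows that generating functionals can be added, and that the Lie--Trotter formula holds for any two convolution semigroups. Regular quantum groups include all Kac algebras (in particular locally compact groups and their duals), compact and discrete quantum groups and their Drinfeld doubles, and bicrossed products of exact factorisations $G=G_1G_2$ (see \cite{BaS}, \cite{BSV}). They do not include the quantum $E(2)$ group, and we do not know whether regularity can be dropped.

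For Lie groups (a) is the theorem of Hunt (\cite{Hun}), and limit theorems of type (b) go back to Wehn (\cite{Weh}). The extension to locally compact groups, by Siebert, Hazod and others, rests on approximation by Lie groups (\cite{Sie}, \cite{Haz}, \cite{Hey}). For compact quantum groups the correspondence is Sch\"urmann's (\cite{Sch}), and rests on finite-dimensional subcoalgebras. Neither tool is available in general. Lindsay and Skalski proved that a convolution semigroup is determined by its generating functional on its maximal domain, and that on discrete quantum groups this functional is bounded (\cite{LSconv}). The closest earlier work is that of Skalski and Viselter (\cite{SkV}), which treats \emph{symmetric} semigroups. They find a dense *-subalgebra, depending on the semigroup, in the domain of the generating functional, and prove a reconstruction theorem under further technical conditions. They also point out that the lack of a common domain makes a general reconstruction theorem hard even to formulate.

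The central step, Theorem~\ref{Gleason}, says that generators which are individually small are simultaneously small on suitably chosen vectors of $L^2(\G)$. The idea of gaining an estimate by convolving is Gleason's (\cite{Gle}). Our use of finite rank spectral projections corresponds to the use of the Peter--Weyl theorem in Yamabe's analysis of small subgroups (\cite{Yam}; see \cite{Tao} for both). Regularity supplies the compact operators which make these ideas work without points or neighbourhoods.

\section{Preliminaries}

\emph{General notations.} Inner products are linear in the second argument, and $\ot$ denotes the minimal or Hilbert space tensor product. Functionals and nondegenerate homomorphisms are extended strictly to multipliers without change of notation.

\subsection{Regular quantum groups}
We refer to \cite{KuV} and \cite{Kus} for the following facts. Fix a second countable locally compact quantum group $\G$. Thus $\Hil:=L^2(\G)$ is separable. Let $(e_j)$ be an orthonormal basis of $\Hil$, let $p_k$ be the projection onto the span of $e_1,\dots,e_k$, and let $\Cpt$ be the algebra of compact operators on $\Hil$. Set $\Al:=C_0^u(\G)$, with coproduct $\Delta$, counit $\counit$, unitary antipode $R$ and reducing morphism $\Lambda:\Al\to C_0(\G)\subset B(\Hil)$. The half-lifted multiplicative unitary $\WW\in M(\Al\ot C_0(\wh\G))\subset M(\Al\ot\Cpt)$ satisfies $(\counit\ot\id)(\WW)=1$ and
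\begin{equation}\label{W}
\begin{gathered}
(\Delta\ot\id)(\WW)=\WW_{13}\WW_{23},\qquad (R\ot\wh R)(\WW)=\WW,\\
(\id\ot\Lambda)\Delta(a)=\WW^*(1\ot\Lambda(a))\WW\quad(a\in\Al).
\end{gathered}
\end{equation}
Here $\wh R(x)=Jx^*J$, and $J$, $\wh J$ are the modular conjugations. For $\eta,\zeta\in\Hil$ put
\[
Z_\eta:=(1\ot\la\eta|)\WW,\qquad a_{\eta,\zeta}:=Z_\eta(1\ot|\zeta\ra)\in\Al,\qquad m_{\eta,\zeta}:=\Lambda(a_{\eta,\zeta}),
\]
and $W:=(\Lambda\ot\id)(\WW)$. The elements $a_{\eta,\zeta}$ are total in $\Al$. By unitarity,
\begin{equation}\label{unit}
u_k^\eta:=Z_\eta(1\ot p_k)Z_\eta^*=\sum_{j\le k}a_{\eta,e_j}a_{\eta,e_j}^*\to\|\eta\|^2 1\quad\text{strictly}.
\end{equation}

\emph{We assume throughout that $\G$ is regular}, that is, $C_0(\G)C_0(\wh\G)$ has closed linear span $\Cpt$ (see \cite[Section 2]{BSV}). Let $\Yl:=\wh JC_0(\wh\G)\wh J$. This algebra is nondegenerate on $\Hil$, and $1\ot\Yl$ commutes with $\WW$. Since $\wh JC_0(\G)\wh J=C_0(\G)$, the set $C_0(\G)\Yl$ also has closed linear span $\Cpt$.

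\begin{lemma}\label{regular}
For $x\in\Cpt$ and $e\in\Al$ we have $(1\ot x)\WW^*(e\ot1)\in\Al\ot\Cpt$. In particular, for each $\zeta\in\Hil$, the linear map $\Hil\to\Al$, $\theta\mapsto a_{\theta,\zeta}^*e$, is compact.
\end{lemma}

\begin{proof}
If $x=\Lambda(a)y$ with $y\in\Yl$, then
\[
\WW^*(1\ot x)\WW(e\ot1)=(\id\ot\Lambda)\big(\Delta(a)(e\ot1)\big)(1\ot y)\in\Al\ot\Cpt.
\]
Hence $(1\ot x)\WW(e\ot1)\in\Al\ot\Cpt$ for all $x\in\Cpt$. Apply the anti-automorphism $R\ot\wh R$ and take adjoints. For the last claim take $x=|\zeta\ra\la\zeta|$.
\end{proof}

\subsection{Convolution semigroups}\label{semigroups}
For $\mu,\nu\in\Al^*$ put $\mu\conv\nu:=(\mu\ot\nu)\Delta$ and $\wh\mu:=(\mu\ot\id)(\WW^*)$. The transform is injective and antimultiplicative, and $\mu(a_{\eta,\zeta})=\la\wh\mu\eta,\zeta\ra$ for hermitian $\mu$. A bounded sequence converges weak* if and only if its transforms converge weakly. If states $\mu_n$ converge weak* to a \emph{state}, the transforms converge strongly. Indeed $\WW^*(e\ot|\theta\ra)$ is a norm limit of sums of simple tensors, and replacing $1$ by a positive contraction $e\in\Al$ causes an error of at most $\mu_n((1-e)^2)^{1/2}\|\theta\|$.

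A \emph{convolution semigroup} is a family $(\mu_t)_{t\ge0}$ of positive functionals of norm at most one such that $\mu_{s+t}=\mu_s\conv\mu_t$ and $\mu_t\to\mu_0=\counit$ weak* as $t\to0^+$. It has the form $e^{-\kappa t}\mu_t^0$, for some $\kappa\ge0$ and convolution semigroup of states $(\mu^0_t)$. Its \emph{generating functional} is $\gamma(a):=\lim_{t\to0^+}t^{-1}(\mu_t-\counit)(a)$, defined wherever the limit exists. The transforms form a $C_0$-semigroup of contractions, $\wh\mu_t=e^{tK}$, and we call $K$ the \emph{Hilbert space generator}.

We use the Trotter--Kato theorem in the following form (\cite[Theorems 1.6.1 and 1.6.5]{EtK}). Let $K$ generate a contraction semigroup and let $K_n$ be bounded and dissipative. Then $K_n\to K$ in the strong resolvent sense if and only if $e^{tK_n}\to e^{tK}$ strongly for each $t$. If $K_n=h_n^{-1}(V_n-1)$, with $V_n$ contractions and $h_n\to0^+$, this is also equivalent to the strong convergence $V_n^{[t/h_n]}\to e^{tK}$ for each $t$. The convergence is then locally uniform in $t$. These conditions hold if $K_n\to K$ pointwise on a core of $K$.

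\subsection{Poisson functionals and their structure maps}
A \emph{Poisson functional} is one of the form $\gamma=\mu-\|\mu\|\counit$ with $\mu\in\Al^*_+$. These form a convex cone, and each $\exp_\conv(t\gamma)$ is a state. Let $(\pi,\kil,v)$ be the GNS triple of $\mu$ and put $U:=(\pi\ot\id)(\WW)$. Write $v$ also for the map $\theta\mapsto v\ot\theta$, and set
\[
K_\gamma:=\wh\gamma,\qquad B_\gamma:=(U^*-1)v,\qquad C_\gamma(\eta):=(1\ot\la\eta|)(U-1)v\in B(\Hil;\kil).
\]
The subscript is often dropped, and is replaced by $n$ for a sequence $(\gamma_n)$. We have $K=v^*B$, $(U-1)v=-UB$ and
\begin{equation}\label{energy}
\|B\theta\|^2=-2\re\la\theta,K\theta\ra\qquad(\theta\in\Hil).
\end{equation}
The seminorm $|\eta|_\gamma:=\|K\eta\|+\|C(\eta)\|$ depends only on $\gamma$, and
\begin{equation}\label{scaling}
c\,|\eta|_\gamma\le|\eta|_{c\gamma}\le\sqrt c\,|\eta|_\gamma\qquad(0<c\le1).
\end{equation}

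Let $\hil,\hil'$ be Hilbert spaces. For an adjointable map $x:\Al\ot\hil\to\Al\ot\hil'$, such as $Z_\eta$ or an element of $\Al$, put $\alpha(x):=((\pi\ot\id)\Delta\ot\id)(x)$. For a bounded operator $x:\Hil\ot\hil\to\Hil\ot\hil'$ put $\alpha(x):=U_{12}^*x_{23}U_{12}$. By \eqref{W}, $\Lambda$ intertwines the two definitions. In both cases let
\begin{gather*}
\delta(x):=\alpha(x)v-vx,\qquad L(x):=v^*\delta(x),\\
N_\gamma(x):=\|x\|+\|\delta(x)\|+\|\delta(x^*)\|+\|L(x)\|.
\end{gather*}
Thus $L(a)=(\gamma\ot\id)\Delta(a)$ for $a\in\Al$. Both $\delta$ and $L$ vanish on $1\ot B(\hil;\hil')$ and on $\Yl\ot B(\hil;\hil')$. Since $\alpha$ is *-homomorphic,
\[
\delta(xz)=\alpha(x)\delta(z)+\delta(x)z,\qquad L(xz)=xL(z)+L(x)z+\delta(x^*)^*\delta(z).
\]
So $N_\gamma$ is submultiplicative and *-invariant. For selfadjoint $x$, differentiating in $s$ gives $\|\delta(e^{isx})\|\le|s|\|\delta(x)\|$ and $\|L(e^{isx})\|\le|s|\|L(x)\|+s^2\|\delta(x)\|^2$. By Fourier inversion,
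\begin{equation}\label{calculus}
N_\gamma(f(x))\le c_f(1+N_\gamma(x))^2\qquad(f\in C_c^\infty(\mathbb R)),
\end{equation}
where $c_f$ depends only on $f$. The first identity in \eqref{W} gives
\begin{equation}\label{Z}
L(Z_\eta)=Z_{K\eta},\qquad\delta(Z_\eta^*)=\WW_{23}^*(B\eta)_{13},\qquad\|\delta(Z_\eta)\|\le\|C(\eta)\|.
\end{equation}
With \eqref{energy} this yields
\begin{equation}\label{NZ}
N_\gamma(Z_\eta)\le2(\|\eta\|+|\eta|_\gamma).
\end{equation}
Finally, for $x\in B(\Hil)$ we have $Bx=\alpha(x)B+\delta(x)$ and $(1\ot x^*)(U-1)v=(U-1)vx^*+U\delta(x^*)$. Hence
\begin{align}
Kx\theta&=xK\theta+\delta(x^*)^*B\theta+L(x)\theta,\label{LeibK}\\
C(x\theta)&=C(\theta)x^*+(1\ot\la\theta|)U\delta(x^*).\label{LeibC}
\end{align}
For a set $\V$ of Poisson functionals, $|\cdot|_\V$ and $N_\V$ denote the suprema over $\gamma\in\V$.

\section{Smooth vectors}

Call a sequence $(\gamma_n)$ of Poisson functionals \emph{null} if $(1-K_n)^{-1}\to1$ strongly. Equivalently, each $\theta$ in $\Hil$ (or in a total subset) is the limit of vectors $\theta_n$ with $K_n\theta_n\to0$. Contractions tend strongly to $1$ if and only if their adjoints do, so $K_n$ may be replaced here by $K_n^*$. Multiplication by a bounded sequence of positive numbers preserves nullity. A sequence of sets $(\V_n)$ is \emph{null} if every selection $\gamma_n\in\V_n$ is null.

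\begin{lemma}\label{projection}
Let $\gamma$ be a Poisson functional and let $q\in B(\Hil)$ be a projection with $\|(1-K)^{-1}q-q\|\le1/2$. Then $|\theta|_\gamma\le8N_\gamma(q)\|\theta\|$ for $\theta\in\Ran q$.
\end{lemma}

\begin{proof}
We may suppose that $q\ne0$, so that $N:=N_\gamma(q)\ge1$. Put $T=(1-K)^{-1}$. Then $\|T\|\le1$, $\|KT\|\le2$ and, by \eqref{energy}, $\|BT\|\le2$. Each $\theta\in\Ran q$ has the form $qT\theta'$ with $\|\theta'\|\le2\|\theta\|$. So \eqref{LeibK} gives $\|Kq\|\le4N$, and then \eqref{energy} gives $\|Bq\|\le\sqrt{8N}\le3N$. By \eqref{LeibC} with $x=q$,
\[
\|C(\theta)\|\le(\|Bq\|+\|\delta(q)\|)\|\theta\|\le4N\|\theta\|.\qedhere
\]
\end{proof}

The next lemma turns weak smallness into norm smallness.

\begin{lemma}\label{improve}
Let $\gamma_n$ be Poisson functionals. Let $(\eta_n)$ and $(\theta_n)$ be norm convergent sequences such that $K_n\eta_n\to0$ and $K_n\theta_n\to0$ weakly. For $\zeta\in\Hil$ and $y\in\Yl$ put $x_n=m_{\eta_n,\zeta}\,y$.
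\begin{enumerate}
\item[(a)] $\|K_nx_n\theta_n\|\to0$.
\item[(b)] If $(\gamma_n)$ is null and $\|C_n(\theta_n)\|$ is bounded, then $|x_n\theta_n|_{\gamma_n}\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By regularity, $(x_n)$ converges in norm to a compact operator. By \eqref{energy}, $B_n\eta_n\to0$ and $B_n\theta_n\to0$ in norm. So $\|\delta_n(x_n^*)\|\to0$, by \eqref{Z}.

(a) The first two terms of \eqref{LeibK} therefore tend to $0$. By \eqref{Z} the third is $(1\ot\la K_n\eta_n|)W(y\theta_n\ot\zeta)$. This tends to $0$ because $W(y\theta_n\ot\zeta)$ converges in $\Hil\ot\Hil$.

(b) Given $\xi$, choose $\xi_n\to\xi$ with $K_n\xi_n\to0$. Then
\[
\|C_n(\theta_n)\xi\|\le\|C_n(\theta_n)\|\,\|\xi-\xi_n\|+\|\theta_n\|\,\|B_n\xi_n\|\to0.
\]
Hence $\|C_n(\theta_n)x_n^*\|\to0$, by compactness, and \eqref{LeibC} finishes the proof.
\end{proof}

\begin{thm}\label{Gleason}
Let $(\V_n)$ be a null sequence of sets of Poisson functionals. Then every $\xi\in\Hil$ is the limit of vectors $\xi_n$ such that $|\xi_n|_{\V_n}\to0$.
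\end{thm}

\begin{proof}
We may suppose that $\xi\ne0$. Put $d(\V):=\inf_\eta(\|\eta-\xi\|+|\eta|_\V)$. We must show that $d(\V_n)\to0$. If not, we may pass to a subsequence and assume that $\inf_nd(\V_n)>0$.

By \eqref{unit} we can choose $\zeta_0\in\Hil$ and $y_0\in\Yl$ so that the positive compact operators
\[
x(\eta):=m_{\eta,\zeta_0}y_0y_0^*m_{\eta,\zeta_0}^*
\]
satisfy $\|x(\xi)\|=1$. Choose $0<\varepsilon<\inf_nd(\V_n)$ so small that $\|x(\eta)-x(\xi)\|\le1/4$ whenever $\|\eta-\xi\|\le2\varepsilon$.

\emph{Step 1: the critical scale.} The weakly compact sets $\{\eta:\|\eta-\xi\|+|\eta|_\gamma\le\varepsilon\}$, $\gamma\in\V_n$, have empty intersection. So some finite subset $\V_n'\subset\V_n$ satisfies $d(\V_n')\ge\varepsilon$. By \eqref{scaling}, $d(c\V_n')$ is continuous in $c>0$ and tends to $0$ with $c$. Replacing $\V_n$ by $c_n\V_n'$, for suitable $c_n\in\,]0,1]$, we obtain a null sequence such that
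\begin{equation}\label{critical}
d(\V_n)=\varepsilon\quad\text{for all }n.
\end{equation}
Choose $\eta_n$ with $\|\eta_n-\xi\|+|\eta_n|_{\V_n}\le2\varepsilon$. Passing to a subsequence, assume that $\eta_n\to\eta_\infty$ weakly.

Let $E$ be the space of limits of norm convergent sequences $(\theta_n)$ in $\Hil$ with $|\theta_n|_{\V_n}$ bounded. Let $\mathcal X$ be the *-algebra of limits of norm convergent sequences $(z_n)$ in $\Cpt$ with $N_{\V_n}(z_n)$ bounded.

\emph{Step 2: $\mathcal X\ne\{0\}$.} Since $m_{\eta_n,\zeta_0}\theta=(1\ot\la\eta_n|)W(\theta\ot\zeta_0)$, the operators $m_{\eta_n,\zeta_0}$ converge strongly to $m_{\eta_\infty,\zeta_0}$. Their adjoints converge strongly too, by Lemma~\ref{regular}. Thus the selfadjoint operators $r_n:=x(\eta_n)-x(\xi)$, which have norm at most $1/4$, converge strongly to $r_\infty:=x(\eta_\infty)-x(\xi)$.

For a polynomial $f$, the operator $f(x(\xi)+r_n)-f(r_n)$ is a linear combination of words containing the compact factor $x(\xi)$, and so converges in norm. By uniform approximation the same holds for continuous $f$. Take $f\in C_c^\infty(\mathbb R)$ equal to $0$ on $[-\frac14,\frac14]$ and to $1$ on $[\frac34,\frac54]$. Then $f(r_n)=0$, so $f(x(\eta_n))\to f(x(\eta_\infty))$ in norm. The limit is nonzero because $\|x(\eta_\infty)\|\in[\frac34,\frac54]$. It belongs to $\mathcal X$ by \eqref{NZ} and \eqref{calculus}.

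\emph{Step 3: $\Ran z\subset\overline E$ for all $z\in\mathcal X$.} Let $(z_n)$ be a sequence as in the definition of $\mathcal X$, with limit $z$. Let $q$ be the spectral projection of $zz^*$ for a nonzero eigenvalue. Take $f\in C_c^\infty(\mathbb R)$ equal to $1$ near this eigenvalue and to $0$ near the rest of the spectrum. For large $n$ the operators $q_n:=f(z_nz_n^*)$ are projections. They converge to $q$ in norm, and $N_{\V_n}(q_n)$ is bounded. Since $q$ has finite rank and $(\V_n)$ is null,
\[
\sup_{\gamma\in\V_n}\|(1-K_\gamma)^{-1}q_n-q_n\|\to0.
\]
By Lemma~\ref{projection}, $|q_n\theta|_{\V_n}$ is bounded for each $\theta$. So $\Ran q\subset E$, and the claim follows.

\emph{Step 4: conclusion.} By Steps 2 and 3, $E$ contains a vector $\eta\ne0$. By \eqref{NZ} and regularity, $m_{\eta,\zeta}y\in\mathcal X$ for all $\zeta\in\Hil$ and $y\in\Yl$. The ranges of these operators are total, by \eqref{unit}. Hence $E$ is dense, by Step 3, and the vectors
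\begin{equation}\label{total}
m_{\eta,\zeta}\,y\,\theta\qquad(\zeta\in\Hil,\ y\in\Yl,\ \theta\in E)
\end{equation}
are total.

Let $\theta_n\to\theta$ with $|\theta_n|_{\V_n}$ bounded, and let $\gamma_n\in\V_n$ be arbitrary. Then $K_n\theta_n\to0$ weakly. Indeed, given $\chi\in\Hil$, there are $\chi_n\to\chi$ with $K_n^*\chi_n\to0$, and
\[
\la\chi,K_n\theta_n\ra=\la\chi-\chi_n,K_n\theta_n\ra+\la K_n^*\chi_n,\theta_n\ra\to0.
\]
The same applies to a sequence witnessing that $\eta\in E$. By Lemma~\ref{improve}, each vector \eqref{total} is therefore the limit of vectors whose seminorms $|\cdot|_{\V_n}$ tend to $0$. Approximating $\xi$ within $\varepsilon/2$ by a linear combination of the vectors \eqref{total}, we get $\limsup d(\V_n)\le\varepsilon/2$. This contradicts \eqref{critical}.
\end{proof}

Call $\eta\in\Hil$ \emph{smooth} if $|\eta|_{\gamma_n}$ is bounded along every null sequence $(\gamma_n)$, and write $\D$ for the space of smooth vectors. Call a sequence $(\gamma_n)$ of Poisson functionals \emph{controlled} if $|\eta|_{\gamma_n}$ is bounded for every $\eta\in\D$.

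\begin{cor}\label{smooth}
\begin{enumerate}
\item[(a)] The space $\D$ is dense. If $\eta\in\D$ and $(\gamma_n)$ is null, then $|\eta|_{\gamma_n}\to0$.
\item[(b)] If each $\theta$ in a total subset of $\Hil$ is the limit of vectors $\theta_n$ with $K_n\theta_n$ bounded, then $(\gamma_n)$ is controlled.
\end{enumerate}
\end{cor}

\begin{proof}
(a) The sets
\begin{equation}\label{nbhd}
\V_m:=\{\gamma:\|(1-K_\gamma)^{-1}e_j-e_j\|\le1/m\text{ for }j\le m\}
\end{equation}
form a null sequence, and a sequence $(\gamma_n)$ is null if and only if it eventually lies in each $\V_m$. So $\eta$ is smooth if $|\eta|_{\V_m}<\infty$ for some $m$. Density follows from Theorem~\ref{Gleason}. If $(\gamma_n)$ is null then so is $(M_n\gamma_n)$, provided that $M_n\to\infty$ slowly enough. The second claim follows from this and \eqref{scaling}.

(b) Whenever $c_n\to0^+$, the sequence $(c_n\gamma_n)$ is null, so $c_n|\eta|_{\gamma_n}\to0$ for $\eta\in\D$. Hence $|\eta|_{\gamma_n}$ is bounded.
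\end{proof}

\section{Test functions}

We define the algebra of \emph{test functions} by
\[
\Test:=\text{the *-algebra generated by }\{a_{\eta,\zeta}:\eta\in\D,\ \zeta\in\Hil\}.
\]
It involves no choices, and is dense in $\Al$ by Corollary~\ref{smooth}. By \eqref{NZ}, $N_{\gamma_n}(a)$ is bounded for $a\in\Test$ and controlled $(\gamma_n)$. Fix a unit vector $\eta_0\in\D$ and put $u_k:=u_k^{\eta_0}\in\Test$. By \eqref{unit} this is an approximate identity for $\Al$. A functional $\gamma$ on $\Test$ is called \emph{tight} if $\gamma(u_k)\to0$.

We also need finite rank cut-offs. Choose positive contractions $y_k\in\Yl$ tending strongly to $1$. Choose $f\in C_c^\infty(\mathbb R)$ with $0\le f\le1$ and $f(1)=1$, vanishing near $0$. Set
\[
z_k:=\Lambda(Z_{\eta_0})(y_k^2\ot p_k)\Lambda(Z_{\eta_0})^*=\sum_{j\le k}m_{\eta_0,e_j}y_k^2m_{\eta_0,e_j}^*,\qquad x_k:=f(z_k).
\]
The $z_k$ are positive compact contractions tending strongly to $1$. So the $x_k$ are positive finite rank contractions tending strongly to $1$. The range projection $q_k$ of $x_k$ is again a smooth function of $z_k$. By \eqref{NZ} and \eqref{calculus},
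\begin{equation}\label{cutoff}
N_\gamma(x_k)\le c\,(1+|\eta_0|_\gamma)^4,\qquad N_\gamma(q_k)\le c_k(1+|\eta_0|_\gamma)^4,
\end{equation}
with constants independent of $\gamma$, and with $c$ independent of $k$.

Let $\D_0$ be the linear span of the spaces $\Ran q_k$. It is dense and of countable dimension, and $\D_0\subset\D$ by Lemma~\ref{projection}. By \eqref{LeibK} and \eqref{LeibC}, $\D$ is invariant under $\Yl$ and $\Lambda(\Test)$. Since $\Ran q_k=z_k\Ran q_k$, it follows that
\begin{equation}\label{D0}
\D_0\subset\operatorname{Lin}\{m_{\eta_0,\zeta}\,y\,\theta:\zeta\in\Hil,\ y\in\Yl,\ \theta\in\D\}.
\end{equation}
Let $\Sc\subset\Test$ be the span of the elements $a_{\theta,\theta'}$ with $\theta,\theta'\in\D_0+\mathbb C\eta_0$. This space also has countable dimension. Recall that $\gamma(a_{\theta,\theta'})=\la K_\gamma\theta,\theta'\ra$.

\begin{propn}\label{bounded}
A sequence $(\gamma_n)$ of Poisson functionals which is pointwise bounded on $\Sc$ is controlled.
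\end{propn}

\begin{proof}
Suppose first that $|\eta_0|_{\gamma_n}$ is bounded. For $\theta\in\Ran q_k$, \eqref{LeibK} reads
\[
K_n\theta=q_kK_n\theta+\delta_n(q_k)^*B_n\theta+L_n(q_k)\theta.
\]
The vectors $q_kK_n\theta$ and $B_n\theta$ are bounded, by the hypothesis and \eqref{energy}. So $K_n\theta$ is bounded, by \eqref{cutoff}, and Corollary~\ref{smooth}(b) applies.

Otherwise, along a subsequence, there are $c_n\to0^+$ such that $\gamma_n':=c_n\gamma_n$ satisfies $|\eta_0|_{\gamma_n'}=1$. Then $\gamma_n'\to0$ on $\Sc$. By the first part, $K_n'\theta$ is bounded for $\theta\in\D_0+\mathbb C\eta_0$, so it tends weakly to $0$. By Lemma~\ref{improve}(a), $K_n'\to0$ on the total set of vectors $m_{\eta_0,\zeta}y\theta$ with $\theta\in\D_0$. Thus $(\gamma'_n)$ is null, which contradicts Corollary~\ref{smooth}(a).
\end{proof}

\begin{propn}\label{core}
Let $(\gamma_n)$ be controlled, and suppose that $K_n\theta$ converges in norm, to $K\theta$ say, for each $\theta\in\D_0$. Then the closure of $K:\D_0\to\Hil$ generates a contraction semigroup.
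\end{propn}

\begin{proof}
The operator $K$ is dissipative. By the Lumer--Phillips theorem it suffices to show that $(\lambda-K)\D_0$ is dense for some $\lambda>0$. By \eqref{cutoff}, $b:=\sup_{k,n}N_{\gamma_n}(x_k)$ is finite. Take $\lambda>b+b^2/2$, let $u$ be orthogonal to $(\lambda-K)\D_0$, and put $\theta=x_ku$. By \eqref{LeibK} and \eqref{energy},
\[
\re\la u,K_nx_k\theta\ra\le-\tfrac12\|B_n\theta\|^2+b\|u\|\|B_n\theta\|+b\|u\|^2\le(b+b^2/2)\|u\|^2.
\]
Since $x_k\theta\in\D_0$, the left side tends to $\lambda\la u,x_k\theta\ra=\lambda\|x_ku\|^2$ as $n\to\infty$. Letting $k\to\infty$ gives $u=0$.
\end{proof}

\begin{lemma}\label{equi}
Let $(\gamma_n)$ be controlled and let $a\in\Test$. Then
\[
\sup_n|(\gamma_n\conv\nu)(a)-\gamma_n(a)|\to0
\]
as the state $\nu$ tends weak* to $\counit$.
\end{lemma}

\begin{proof}
Let $(\rho,\hil,w)$ be the GNS triple of $\nu$ and put $U^\rho=(\rho\ot\id)(\WW)$. For $a\in\Al$ let
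\[
\tau(a):=(\id\ot\rho)\Delta(a),\qquad\partial a:=\tau(a)(1\ot|w\ra)-a\ot|w\ra.
\]
By coassociativity, $\tau$ commutes with $\delta_n$ and $L_n$. Write $N=\sup_nN_{\gamma_n}$. Then $N(\tau(a))\le N(a)$, and
\[
|(\gamma_n\conv\nu)(a)-\gamma_n(a)|=|(\counit\ot\la w|)L_n(\partial a)|\le N(\partial a).
\]
We show that $N(\partial a)\to0$. Since $\partial(ab)=\tau(a)\partial b+(\partial a)b$, it suffices to treat $a_{\eta,\zeta}$ and $a_{\eta,\zeta}^*$ for $\eta\in\D$.

By \eqref{W}, $\partial a_{\eta,\zeta}$ is the product of $Z_\eta$ and the constant vector $(U^\rho-1)(w\ot\zeta)$. The squared norm of this vector is $2\re\la\zeta,(1-\wh\nu)\zeta\ra$, which tends to $0$.

Similarly $\partial(a_{\eta,\zeta}^*)$ is the product of $Z_\eta^*$ and the constant operator
\[
\Hil\to\hil,\qquad\theta\mapsto\big(\rho(a^*_{\theta,\zeta})-\counit(a^*_{\theta,\zeta})\big)w.
\]
Choose $e\in\Al$ with $\counit(e)=1$. For $c\in\Al$,
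\[
\|(\rho(c)-\counit(c))w\|\le\|c\|\,\|w-\rho(e)w\|+\|(\rho(ce)-\counit(ce))w\|.
\]
As $\nu\to\counit$, $\|(\rho(c')-\counit(c'))w\|\to0$ uniformly for $c'$ in compact subsets of $\Al$. By Lemma~\ref{regular} the constant operator therefore tends to $0$ in norm.
\end{proof}

\begin{propn}\label{necessity}
Let $(\mu_t)$ be a convolution semigroup, with generating functional $\gamma$ and Hilbert space generator $K$.
\begin{enumerate}
\item[(a)] $\Test\subset\Dom\gamma$ and $\D\subset\Dom K$, and $\D_0$ is a core for $K$.
\item[(b)] If $\gamma_n$ are Poisson functionals and $K_n\to K$ in the strong resolvent sense, then $\gamma_n\to\gamma$ pointwise on $\Test$.
\end{enumerate}
\end{propn}

\begin{proof}
Let $(\gamma_n)$ be as in (b). For $\theta\in\Dom K$, the vectors $\theta_n=(1-K_n)^{-1}(1-K)\theta$ converge to $\theta$ and $K_n\theta_n$ is bounded. So $(\gamma_n)$ is controlled. For $\lambda>0$ set
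\[
r_{n,\lambda}:=\lambda\int_0^\infty e^{-\lambda t}\exp_\conv(t\gamma_n)\,dt,\qquad r_\lambda:=\lambda\int_0^\infty e^{-\lambda t}\mu_t\,dt.
\]
The state $r_{n,\lambda}$ has transform $\lambda(\lambda-K_n)^{-1}$, so $r_{n,\lambda}\to r_\lambda$ weak* as $n\to\infty$. For $\eta\in\D$,
\[
|(r_{n,\lambda}-\counit)(a_{\eta,\zeta})|\le\lambda^{-1}\|K_n\eta\|\,\|\zeta\|.
\]
So $r_{n,\lambda}\to\counit$ weak* as $\lambda\to\infty$, uniformly in $n$. Since $\gamma_n\conv r_{n,\lambda}=\lambda(r_{n,\lambda}-\counit)$, Lemma~\ref{equi} shows that $\lambda(r_{n,\lambda}-\counit)(a)\to\gamma_n(a)$ uniformly in $n$, for each $a\in\Test$. Therefore both of the following limits exist, and
\begin{equation}\label{limits}
\lim_{n\to\infty}\gamma_n(a)=\lim_{\lambda\to\infty}\lambda(r_\lambda-\counit)(a).
\end{equation}

(a) Removing the factor $e^{-\kappa t}$, we may suppose that the $\mu_t$ are states. For any sequence $t_n\to0^+$, the Poisson functionals $\gamma_n=t_n^{-1}(\mu_{t_n}-\counit)$ satisfy $K_n\to K$ on $\Dom K$, so the above applies to them. By \eqref{limits}, $\Test\subset\Dom\gamma$. For $\eta\in\D$, the quotients $t^{-1}(e^{tK}\eta-\eta)$ are bounded, so $\eta\in\Dom K$ by reflexivity. By Proposition~\ref{core} the closure of $K|_{\D_0}$ is a generator, and therefore equals $K$.

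(b) For $a\in\Dom\gamma$, the right side of \eqref{limits} is
\[
\lim_{\lambda\to\infty}\lambda^2\int_0^\infty e^{-\lambda t}(\mu_t-\counit)(a)\,dt=\gamma(a).\qedhere
\]
\end{proof}

Expanding $U^*v\eta=B\eta+v\eta$ gives the following identity, for Poisson functionals $\gamma$, $\eta\in\Hil$ and $z\in B(\Hil)$:
\begin{equation}\label{Phi}
\gamma\big(Z_\eta(1\ot z)Z_\eta^*\big)=\la B\eta,(1\ot z)B\eta\ra+\la K\eta,z\eta\ra+\la\eta,zK\eta\ra.
\end{equation}

\begin{lemma}\label{tight}
Let $\gamma$ be the generating functional of a convolution semigroup of states $(\mu_t)$. Then $\gamma(u_k^\eta)\to0$ for every $\eta\in\D$. In particular $\gamma$ is tight.
\end{lemma}

\begin{proof}
The maps $T_t(z):=(\mu_t\ot\id)(\WW(1\ot z)\WW^*)$ form a semigroup of normal, unital, positive maps on $B(\Hil)$. They preserve $\Cpt$, by Lemma~\ref{regular}. Put
\[
\psi_t(z):=t^{-1}\la\eta,(T_t(z)-z)\eta\ra=t^{-1}(\mu_t-\counit)\big(Z_\eta(1\ot z)Z_\eta^*\big).
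\]
By \eqref{Phi} and \eqref{energy}, $\|\psi_t\|\le4\|\eta\|\|K\eta\|$, where $K$ is the Hilbert space generator. For $z$ of finite rank, $Z_\eta(1\ot z)Z_\eta^*\in\Test$. So, as $t\to0^+$, $\psi_t$ converges pointwise on $\Cpt$ to a bounded functional $\psi$, which we extend normally to $B(\Hil)$.

The function $s\mapsto\la\eta,T_s(p_k)\eta\ra$ is Lipschitz, with right derivative $\psi(T_s(p_k))$. Hence
\[
\la\eta,(T_1(p_k)-p_k)\eta\ra=\int_0^1\psi(T_s(p_k))\,ds.
\]
Letting $k\to\infty$ gives $0=\psi(1)=\lim_k\psi(p_k)=\lim_k\gamma(u_k^\eta)$.
\end{proof}

\section{Reconstruction and approximation by random walks}

We can now prove the two parts of the theorem stated in the introduction.

\begin{thm}\label{Hunt}
Every hermitian, conditionally positive functional $\gamma$ on $\Test$ is the restriction of the generating functional of a unique convolution semigroup. This semigroup consists of states if and only if $\gamma$ is tight. Conversely, the generating functional of each convolution semigroup of states restricts to a tight, hermitian, conditionally positive functional on $\Test$.
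\end{thm}

\begin{proof}
For the converse, tightness is Lemma~\ref{tight}. The other two properties pass to the limit from the functionals $t^{-1}(\mu_t-\counit)$. For uniqueness, note that the Hilbert space generator satisfies
\begin{equation}\label{K}
\la K\theta,\theta'\ra=\gamma(a_{\theta,\theta'})\qquad(\theta,\theta'\in\D_0),
\end{equation}
and that $\D_0$ is a core for it, by Proposition~\ref{necessity}(a).

Now let $\gamma$ be hermitian and conditionally positive. If $a=a^*\in\Test$ and every Poisson functional is nonnegative at $a$, then $a\ge\counit(a)1$, so $\gamma(a)\ge0$. By the bipolar theorem, $\gamma$ lies in the closure of the cone of Poisson functionals for pointwise convergence on $\Test$.

Fix $a\in\Test$. As $\Sc$ has countable dimension, there is a sequence of Poisson functionals $\gamma_n$ converging to $\gamma$ on $\Sc+\mathbb Ca$. It is controlled, by Proposition~\ref{bounded}. So $K_n\theta$ converges weakly for each $\theta\in\D_0$. The limit operator $K:\D_0\to\Hil$ is determined by \eqref{K}, and so does not depend on $a$. By Mazur's lemma and a diagonal argument, we may replace $\gamma_n$ by a convex combination of $\gamma_n,\gamma_{n+1},\dots$ so as to make the convergence hold in norm for all $\theta\in\D_0$. The new sequence still converges to $\gamma$ on $\Sc+\mathbb Ca$, and is still controlled.

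By Proposition~\ref{core}, the closure of $K$ generates a contraction semigroup $(P_t)$, and $e^{tK_n}\to P_t$ strongly. Hence the states $\exp_\conv(t\gamma_n)$ converge weak* to positive functionals $\mu_t$, of norm at most one, with $\wh\mu_t=P_t$. These form a convolution semigroup, which does not depend on $a$. By Proposition~\ref{necessity}(b), its generating functional takes the value $\lim_n\gamma_n(a)=\gamma(a)$ at $a$. Since $a$ was arbitrary, this proves existence.

Finally write $\mu_t=e^{-\kappa t}\mu_t^0$, where the $\mu_t^0$ are states with generating functional $\gamma^0$. Then $\gamma=\gamma^0-\kappa\counit$ on $\Test$. So $\gamma(u_k)\to-\kappa$, by Lemma~\ref{tight}.
\end{proof}

\begin{thm}\label{walks}
Let $(\mu_t)$ be a convolution semigroup of states, with generating functional $\gamma$. Let $\nu_n$ be states, let $h_n\to0^+$, and put $\gamma_n=h_n^{-1}(\nu_n-\counit)$. Then the following are equivalent.
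\begin{enumerate}
\item[(i)] $\nu_n^{\conv[t/h_n]}\to\mu_t$ weak*, for all $t\ge0$.
\item[(ii)] $\exp_\conv(t\gamma_n)\to\mu_t$ weak*, for all $t\ge0$.
\item[(iii)] $\gamma_n(a)\to\gamma(a)$, for all $a\in\Test$.
\end{enumerate}
The convergence in \textup{(i)} and \textup{(ii)} is then locally uniform in $t$.
\end{thm}

\begin{proof}
Let $K$ be the Hilbert space generator. By Subsection~\ref{semigroups}, each of (i) and (ii) is equivalent to the strong resolvent convergence of $K_n$ to $K$, and the last sentence follows too. This convergence implies (iii), by Proposition~\ref{necessity}(b).

Assume (iii). Then $(\gamma_n)$ is controlled, and $K_n\theta\to K\theta$ weakly for $\theta\in\D$. Since $\D_0$ is a core, it suffices to show that $(K_n\theta)$ is relatively compact for each $\theta\in\D_0$.

For $\theta\in\D$, apply \eqref{Phi} with $z=1-p_k$. Since $\gamma_n(1)=0$,
\[
\|(1\ot(1-p_k))B_n\theta\|^2=-\gamma_n(u_k^\theta)-2\re\la K_n\theta,(1-p_k)\theta\ra.
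\]
So (iii) and Lemma~\ref{tight} give
\begin{equation}\label{Btight}
\lim_{k\to\infty}\limsup_{n\to\infty}\|(1\ot(1-p_k))B_n\theta\|=0.
\end{equation}
By \eqref{D0} it is enough to consider vectors $my\theta$, where $m=m_{\eta_0,\zeta}$, $y\in\Yl$ and $\theta\in\D$. By \eqref{LeibK} and \eqref{Z},
\[
K_nmy\theta=myK_n\theta+\delta_n(m^*)^*(1\ot y)B_n\theta+(1\ot\la K_n\eta_0|)W(y\theta\ot\zeta).
\]
The first term converges in norm because $my$ is compact, and the third converges in norm too. By \eqref{Z}, the middle term is a sesquilinear function of $(B_n\eta_0,B_n\theta)$, of norm at most $\|\zeta\|\|y\|$. If both arguments are multiplied by $1\ot p_k$, it takes values in the finite-dimensional span of the vectors $m_{e_i,\zeta}ye_j$ ($i,j\le k$). By \eqref{Btight} the middle terms therefore form a relatively compact sequence.
\end{proof}

A pointwise limit of Poisson functionals is hermitian and conditionally positive. So Theorems~\ref{Hunt} and~\ref{walks} together give the theorem of the introduction.

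\begin{cor}
Let $(\mu_t)$ and $(\mu_t')$ be convolution semigroups of states, with generating functionals $\gamma$ and $\gamma'$. Then $(\gamma+\gamma')|_\Test$ generates a convolution semigroup of states $(\mu_t'')$, and
\[
(\mu_{t/n}\conv\mu'_{t/n})^{\conv n}\to\mu_t''\quad\text{weak*, for all }t\ge0.
\]
\end{cor}

\begin{proof}
The semigroup exists by Theorem~\ref{Hunt}. By \eqref{K}, its Hilbert space generator agrees with $K+K'$ on the core $\D_0$. Apply Trotter's product formula to the transforms.
\end{proof}

\begin{rems}
(i) If $\G$ is compact, then $\Hil$ is spanned by the ranges of finite rank projections $q$ commuting with $L^\infty(\wh\G)$. These satisfy $N_\gamma(q)=1$, so their ranges lie in $\D$ by Lemma~\ref{projection}. Thus $\Test$ contains the Hopf *-algebra of matrix coefficients on which Sch\"urmann works. Conditional positivity is meant here in the $C^*$-order, as in \cite{SkV}, whereas Sch\"urmann's condition is algebraic.

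(ii) For locally compact groups, the proofs above use no structure theory. In fact Theorem~\ref{Gleason} contains a form of Yamabe's result that small subgroups generate a small subgroup. If $\omega$ is an idempotent state then $\wh\omega$ is a projection. If moreover $\|\wh\omega e_j-e_j\|\le1/m$ for $j\le m$, then $c(\omega-\counit)$ lies in the set \eqref{nbhd} for \emph{all} $c>0$. So $\wh\omega$ fixes every vector $\eta$ with $|\eta|_{\V_m}<\infty$. Hence, arbitrarily near any given vector, there is one fixed by all idempotent states in some neighbourhood of $\counit$.

(iii) The quantum random walk of \cite{LSwalk} with preunital step $\psi^{(h)}:\Al\to B(\mathbb C\oplus\kil)$ has step distribution $\nu_h=\la\Omega,\psi^{(h)}(\cdot)\Omega\ra$, where $\Omega=1\oplus0$. In that paper the whole rescaled matrix $\psi^{(h)}$ is assumed to converge in completely bounded norm, and strong convergence on Fock space is deduced. Theorem~\ref{walks} concerns convergence in distribution only. Its condition involves just the top left entry of the matrix, is necessary as well as sufficient, and applies to all generators.
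\end{rems}

The distribution of a quantum L\'evy process is determined by its convolution semigroup, so our results may be summarised as follows.

\begin{cor}
Quantum L\'evy processes on a regular, second countable, locally compact quantum group are classified, up to equivalence in distribution, by the tight, hermitian, conditionally positive functionals on test functions. Random walks converge in distribution to such a process exactly when their rescaled steps converge to its functional.
\end{cor}

\begin{thebibliography}{BSV}

\bibitem[BaS]{BaS} S. Baaj and G. Skandalis, Unitaires multiplicatifs et dualit\'e pour les produits crois\'es de $C^*$-alg\`ebres, \emph{Ann. Sci. \'Ecole Norm. Sup.} \textbf{26} (1993), 425--488.

\bibitem[BSV]{BSV} S. Baaj, G. Skandalis and S. Vaes, Non-semi-regular quantum groups coming from number theory, \emph{Comm. Math. Phys.} \textbf{235} (2003), 139--167.

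\bibitem[EtK]{EtK} S.N. Ethier and T.G. Kurtz, \emph{Markov Processes: Characterization and Convergence}, Wiley, 1986.

\bibitem[FrS]{FrS} U. Franz and A. Skalski, Approximation of quantum L\'evy processes by quantum random walks, arXiv:math/0703339.

\bibitem[Gle]{Gle} A.M. Gleason, Groups without small subgroups, \emph{Ann. of Math.} \textbf{56} (1952), 193--212.

\bibitem[Haz]{Haz} W. Hazod, \emph{Stetige Faltungshalbgruppen von Wahrscheinlichkeitsma{\ss}en und erzeugende Distributionen}, Lecture Notes in Math. 595, Springer, 1977.

\bibitem[Hey]{Hey} H. Heyer, \emph{Probability Measures on Locally Compact Groups}, Springer, 1977.

\bibitem[Hun]{Hun} G.A. Hunt, Semi-groups of measures on Lie groups, \emph{Trans. Amer. Math. Soc.} \textbf{81} (1956), 264--293.

\bibitem[Kus]{Kus} J. Kustermans, Locally compact quantum groups in the universal setting, \emph{Internat. J. Math.} \textbf{12} (2001), 289--338.

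\bibitem[KuV]{KuV} J. Kustermans and S. Vaes, Locally compact quantum groups, \emph{Ann. Sci. \'Ecole Norm. Sup.} \textbf{33} (2000), 837--934.

\bibitem[LS1]{LSconv} J.M. Lindsay and A.G. Skalski, Convolution semigroups of states, \emph{Math. Z.} \textbf{267} (2011), 325--339.

\bibitem[LS2]{QSCC3} J.M. Lindsay and A.G. Skalski, Quantum stochastic convolution cocycles III, \emph{Math. Ann.} \textbf{352} (2012), 779--804.

\bibitem[LS3]{LSwalk} J.M. Lindsay and A.G. Skalski, Quantum random walk approximation on locally compact quantum groups, \emph{Lett. Math. Phys.} \textbf{103} (2013), 765--775.

\bibitem[Sch]{Sch} M. Sch\"urmann, \emph{White Noise on Bialgebras}, Lecture Notes in Math. 1544, Springer, 1993.

\bibitem[Sie]{Sie} E. Siebert, \"Uber die Erzeugung von Faltungshalbgruppen auf beliebigen lokalkompakten Gruppen, \emph{Math. Z.} \textbf{131} (1973), 313--333.

\bibitem[SkV]{SkV} A. Skalski and A. Viselter, Generating functionals for locally compact quantum groups, arXiv:1901.07477.

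\bibitem[Tao]{Tao} T. Tao, \emph{Hilbert's Fifth Problem and Related Topics}, Amer. Math. Soc., 2014.

\bibitem[Weh]{Weh} D. Wehn, Probabilities on Lie groups, \emph{Proc. Nat. Acad. Sci. U.S.A.} \textbf{48} (1962), 791--795.

\bibitem[Yam]{Yam} H. Yamabe, A generalization of a theorem of Gleason, \emph{Ann. of Math.} \textbf{58} (1953), 351--365.

\end{thebibliography}

\end{document}
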